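\documentclass[11pt,a4paper,reqno]{amsart}

\usepackage{amssymb,mathtools,enumerate}
\usepackage[margin=3.1cm]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\numberwithin{equation}{section}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\ve}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\cM}{\mathcal M}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}

\title[Action limits on the Hilbert cube]
{Action limits of nonlinear operators: a short construction on the Hilbert cube}
\author{Claude}
\date{Autonomous unpublished manuscript}

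\begin{document}

\begin{abstract}
We give a short proof of the theorem of Sclosa and Tanzi that $L^1$-equicontinuity is
necessary and sufficient for an action convergent sequence of nonlinear maps to have a
limit. The known construction generates an algebra of formal words, passes its identities
to the limit, and deduces a density lemma. We show that none of these steps is needed.
The limit can always be taken on the Hilbert cube, where it sends the $j$-th function of a
fixed dense sequence to the $2j$-th coordinate. Only the measure depends on the given
maps. We also prove the two companion theorems, on pairwise couplings and on trajectories,
without triangular constraints or the repair lemma. The construction extends to compact
metric state spaces and to maps with values in~$L^q$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A theory of graph limits needs a notion of convergence and a supply of objects to which
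the convergent sequences tend. Graphons serve this purpose for dense graphs~\cite{Lov},
and graphings for graphs of bounded degree~\cite{HLS}. The action convergence of Backhausz
and Szegedy~\cite{BS} includes both cases. It regards a graph as a linear operator and
records the joint laws of inputs and outputs at a random vertex. Under a uniform norm
bound, the limit is again an operator. Zucal~\cite{Zuc} constructed limits of multilinear
operators, and Le and Jegelka~\cite[Section~4.4]{LJ} raised the existence question for
nonlinear ones.

Sclosa and Tanzi~\cite{ST} recently answered this question for transformations of the unit
ball of~$L^\infty$: a limit exists exactly when the sequence is equicontinuous
(Theorem~\ref{thm:A}). They also showed that convergence passes from linear operators to
the coupled maps built on them (Theorem~\ref{thm:B}), and from a single time step to
finite trajectories (Theorem~\ref{thm:C}). In this paper we give simpler proofs of all
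three results, in their full generality. Our main concern is the construction of the
limit in Theorem~\ref{thm:A}.

\subsection{Main idea}
The construction in~\cite[Section~5]{ST}, modelled on that of~\cite{BS}, follows a
countable family of states along the sequence~$(T_n)$. Each state contributes one
coordinate to the limit space, and the limit map is first defined on these coordinates.
They must therefore be dense among all states. To achieve this, every clipped rational
polynomial in the coordinates is made into a new coordinate, and so is every image under
the map. This self-reference is organized by a set of formal words. One then proves that
the polynomial identities survive in the limit, and that they imply
density~\cite[Lemmas~5.1(a) and~5.2]{ST}.

Our observation is that the inputs need not be coordinates. We fix in advance the Hilbert
cube~$X=[-1,1]^\N$, with coordinates~$\pi_1,\pi_2,\ldots$, and a uniformly dense sequence
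of continuous functions~$f_j\colon X\to[-1,1]$. We then declare the limit to be
\begin{equation}\label{eq:formula}
	Tf_j=\pi_{2j}\qquad(j\geq1).
\end{equation}
If~$f_j$ involves only the first~$j$ coordinates, then \eqref{eq:formula} is a recursion
that computes the even coordinates from the odd ones. It can be solved with any map in
place of~$T$. Solving it for~$T_n$ gives a probability measure on~$X$, and for a suitable
choice of the odd coordinates, any weak limit point of these measures makes
\eqref{eq:formula} a limit of~$(T_n)$. This has three advantages.

\emph{(1) No algebra.} No family of states has to be closed under any operation. There
are no words to define or evaluate, and no algebraic identities to pass to the limit.

\emph{(2) No density lemma.} A uniformly dense sequence is $L^1$-dense for every
probability measure on~$X$, so density is known before the measure is found.

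\emph{(3) No use of the arithmetic of~$[-1,1]$.} The same recursion works for other state
spaces (Section~\ref{sec:remarks}).

\subsection{Main results}
We use the definitions of~\cite{ST}. Let~$I:=[-1,1]$. A \emph{state} on a probability
space~$(\Omega,\mu)$ is a measurable function~$\Omega\to I$, taken modulo null sets. The
states form a complete metric space~$B(\mu)$ for the $L^1$ distance. Let~$\cT$ be the
class of uniformly continuous maps~$T\colon B(\mu)\to B(\mu)$, where~$(\Omega,\mu)$ is any
standard Borel probability space. Maps act on tuples of states one component at a time.

We write~$\cD(a)$, or~$\cD_\mu(a)$, for the law of a random variable~$a$. For a compact
metric space~$Y$, the space~$\cM(Y)$ of Borel probability measures is compact and
metrizable in the weak topology. On~$\cM(I^m)$ we use the Wasserstein metric
$d_W(\rho,\rho'):=\sup_h\int h\dd(\rho-\rho')$, the supremum being over functions that are
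$1$-Lipschitz for the $\ell^1$ norm~$\abs{\cdot}$. For random variables on the same space,
\begin{equation}\label{eq:coupling}
	d_W(\cD(a),\cD(b))\leq\norm{a-b}_1.
\end{equation}
The associated Hausdorff distance between sets of laws is denoted by~$d_H$.

\begin{definition}
The \emph{$k$-profile} of~$T\in\cT$ is
$P_k(T):=\{\cD(u,Tu)\colon u\in B(\mu)^k\}$. A sequence~$(T_n)$ is \emph{action
convergent} if, for each~$k\geq1$, the closures~$\overline{P_k(T_n)}$ tend in~$d_H$ to a
compact set~$Q_k\subseteq\cM(I^{2k})$. We call~$T\in\cT$ a \emph{limit}, and
write~$T_n\to T$, if~$\overline{P_k(T)}=Q_k$ for each~$k$.
\end{definition}

\begin{definition}
A \emph{modulus} is a nondecreasing right-continuous
function~$\omega\colon[0,\infty)\to[0,\infty)$ vanishing at~$0$. A map~$T$ \emph{has
modulus}~$\omega$ if~$\norm{Tu-Tw}_1\leq\omega(\norm{u-w}_1)$ for all states~$u,w$. A
sequence is \emph{$L^1$-equicontinuous} if its terms have a common modulus.
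\end{definition}

The following statements are Theorems~A, B and~C of~\cite{ST}.

\begin{maintheorem}[Existence]\label{thm:A}
Let~$(T_n)$ be action convergent in~$\cT$. A limit in~$\cT$ exists if and only
if~$(T_n)$ is $L^1$-equicontinuous. Any common modulus of the maps~$T_n$ is a modulus of
every limit.
\end{maintheorem}

Applied to a constant sequence, the last assertion shows that any two limits admit the
same moduli.

Let~$\cL$ consist of the maps in~$\cT$ that extend to linear operators
on~$L^\infty(\mu)$. By Sourour's representation theorem~\cite[Theorem~2.1 and
Remarks~2.2, 2.3]{Weis}, each~$W\in\cL$ has a \emph{kernel}: a measurable family of signed
measures~$\nu_x$ of total variation at most~$1$ such that, for each bounded measurable~$v$,
we have~$Wv(x)=\int v\dd\nu_x$ almost everywhere. This result is needed only to give
meaning to the next statement.

\begin{maintheorem}[Pairwise coupling]\label{thm:B}
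Given continuous~$F,G\colon I^2\to I$ and~$W\in\cL$ with kernel~$(\nu_x)$, the formula
\[
	\Gamma(W)u(x):=F\Bigl(u(x),\int G\bigl(u(x),u(y)\bigr)\dd\nu_x(y)\Bigr)
\]
defines a map in~$\cT$. Every $L^1$-equicontinuous action convergent sequence~$(W_n)$
in~$\cL$ has a limit. Each of its limits~$W$ belongs to~$\cL$ and
satisfies~$\Gamma(W_n)\to\Gamma(W)$.
\end{maintheorem}

For~$t,k\geq1$, put~$P^{(t)}_k(T):=\{\cD(u,Tu,\ldots,T^tu)\colon u\in B(\mu)^k\}$.

\begin{maintheorem}[Trajectories]\label{thm:C}
If~$(T_n)$ is $L^1$-equicontinuous and~$T_n\to T$, then
$d_H\bigl(P^{(t)}_k(T_n),P^{(t)}_k(T)\bigr)\to0$ for all~$t,k\geq1$.
\end{maintheorem}

\subsubsection*{Overview of the proofs}
For Theorem~\ref{thm:A} we keep the outer frame of~\cite{BS,ST}: realize a countable dense
subset of each~$Q_k$, take a weak limit of joint laws, and extend by continuity. As
in~\cite{ST}, moduli are read from $2$-profiles. What changes is the middle of the
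argument, which becomes the recursion in Lemma~\ref{lem:encoding}. Representing systems by
measures on one fixed compact space is familiar for group actions~\cite{AE,TD}, where
Ab\'ert and Elek obtained limits by ultraproducts. The recursion is close in spirit to the
iterated degree measures of Greb\'ik and Rocha~\cite{GR}. Ordering a list so that each
entry refers only to earlier variables is the usual bookkeeping in Henkin's
construction~\cite{Hen}.

For Theorems~\ref{thm:B} and~\ref{thm:C} we use two ideas from~\cite[Section~4]{ST}:
identities between states remain approximately true when profiles are matched, and~$G$ can
be approximated by finite sums of products. There, the first idea is developed into a
theory of constrained profiles, in which inputs are repaired one at a time and the
resulting errors are estimated. We instead compute with sequences of states modulo errors
that vanish in~$L^1$. Each convergence statement then follows from a single matching. No
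result of~\cite{BS,ST} is used in our proofs.

\section{Proof of Theorem~\ref{thm:A}}\label{sec:existence}

Let~$(T_n)$ be action convergent, with~$T_n$ acting on~$B(\mu_n)$, and let~$Q_k$ be the
limits of its profiles.

\subsection{Moduli}
For a law~$\rho$ on~$I^4$, with coordinates~$(x_1,x_2,y_1,y_2)$, set
\[
	\Delta(\rho):=\Bigl(\int\abs{x_1-x_2}\dd\rho,\ \int\abs{y_1-y_2}\dd\rho\Bigr).
\]
This map is continuous and sends~$\cD(u,w,Tu,Tw)$ to~$(\norm{u-w}_1,\norm{Tu-Tw}_1)$. For
a modulus~$\omega$, the set~$H_\omega:=\{(a,b)\in[0,\infty)^2\colon b\leq\omega(a)\}$ is
closed. Hence~$T$ has modulus~$\omega$ exactly
when~$\Delta(\overline{P_2(T)})\subseteq H_\omega$.

\begin{lemma}[Moduli]\label{lem:moduli}
\leavevmode
\begin{enumerate}[(a)]
\item If every~$T_n$ has modulus~$\omega$, then~$\Delta(Q_2)\subseteq H_\omega$. In
	particular, every limit has modulus~$\omega$.
\item If~$(T_n)$ has a limit in~$\cT$, then it is $L^1$-equicontinuous.
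\end{enumerate}
\end{lemma}

\begin{proof}
(a) The closed set~$\Delta^{-1}(H_\omega)$ contains every~$P_2(T_n)$, so it
contains~$Q_2$.

(b) The set~$K:=Q_2\cup\bigcup_n\overline{P_2(T_n)}$ is compact, being the union of a
convergent sequence of compact sets and its limit. Each of these sets is the closed
$2$-profile of a uniformly continuous map, so the only point~$(0,b)$ of~$\Delta(K)$ is the
origin. Thus
\[
	\omega(s):=\max\{b\colon(a,b)\in\Delta(K),\ a\leq s\}
\]
is nondecreasing and vanishes at~$0$. It is right-continuous by compactness
of~$\Delta(K)$, and~$\Delta(K)\subseteq H_\omega$.
\end{proof}

\subsection{The limit map}
Recall that~$X=I^\N$ and that~$\pi_i\colon X\to I$ is the $i$-th coordinate.

\begin{lemma}[Encoding]\label{lem:encoding}
There is a uniformly dense sequence~$(f_j)$ in~$C(X,I)$, containing all the coordinates,
with the following property. For every map~$S\colon B(\nu)\to B(\nu)$ and all
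states~$v_1,v_2,\ldots\in B(\nu)$, some $X$-valued random variable~$\phi$ satisfies
\begin{equation}\label{eq:encoding}
	\pi_{2j-1}\circ\phi=v_j,\qquad \pi_{2j}\circ\phi=S(f_j\circ\phi)\qquad(j\geq1).
\end{equation}
\end{lemma}

\begin{proof}
Each~$f\in C(X,I)$ is the uniform limit of the functions~$f(x_1,\ldots,x_m,0,0,\ldots)$,
and each~$C(I^m,I)$ is separable. So there is a countable dense family of functions of
finitely many coordinates, to which we add the~$\pi_i$. List it as~$f_1,f_2,\ldots$,
inserting constants where necessary so that~$f_j$ depends only on~$x_1,\ldots,x_j$.
Since~$j<2j$, the equations~\eqref{eq:encoding} define the coordinates of~$\phi$ one after
another.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
By Lemma~\ref{lem:moduli}, it remains to find a limit when the~$T_n$ have a common
modulus~$\omega$.

\emph{The measure.} For each~$k$ and each~$\rho$ in a countable dense subset of~$Q_k$,
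choose~$v_n^\rho\in B(\mu_n)^k$ with~$\cD(v_n^\rho,T_nv_n^\rho)\to\rho$. List the
components of all these tuples in an order independent of~$n$, and let~$\phi_n$ be given
by Lemma~\ref{lem:encoding} for this list and~$S=T_n$. Along a subsequence,
$\cD(\phi_n)$ converges to some~$\mu\in\cM(X)$.

For~$J=(j_1,\ldots,j_k)$, write~$f_J:=(f_{j_1},\ldots,f_{j_k})$
and~$\pi_{2J}:=(\pi_{2j_1},\ldots,\pi_{2j_k})$. These maps are continuous,
so~\eqref{eq:encoding} gives, along the subsequence,
\[
	\cD_\mu(f_J,\pi_{2J})=\lim_n\cD\bigl(f_J\circ\phi_n,\,T_n(f_J\circ\phi_n)\bigr)\in Q_k.
\]
Every chosen~$\rho$ is of this form: take for~$f_J$ the odd coordinates that
hold~$v_n^\rho$. Therefore
\begin{equation}\label{eq:profile}
	Q_k=\overline{\{\cD_\mu(f_J,\pi_{2J})\colon J\in\N^k\}}\qquad(k\geq1).
\end{equation}

\emph{The map.} By~\eqref{eq:profile} for~$k=2$ and Lemma~\ref{lem:moduli}(a),
\[
	\norm{\pi_{2i}-\pi_{2j}}_{L^1(\mu)}\leq\omega\bigl(\norm{f_i-f_j}_{L^1(\mu)}\bigr).
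\]
So~$Tf_j:=\pi_{2j}$ is well defined and uniformly continuous
on~$\{f_j\}\subseteq B(\mu)$. This set is dense, because~$C(X,I)$ is dense in~$B(\mu)$.
Hence~$T$ extends to a uniformly continuous map of~$B(\mu)$ into itself, and~$T\in\cT$.
By~\eqref{eq:coupling}, the map~$u\mapsto\cD_\mu(u,Tu)$ is continuous on~$B(\mu)^k$, where
the tuples~$f_J$ are dense. The right-hand side of~\eqref{eq:profile} is
therefore~$\overline{P_k(T)}$, and~$T_n\to T$.
\end{proof}

\section{Proofs of Theorems~\ref{thm:B} and~\ref{thm:C}}\label{sec:BC}

\subsection{Preliminaries}
Let~$(a_n)$ and~$(b_n)$ be sequences of random variables with values in a fixed
cube~$I^m$. Their probability spaces may vary with~$n$. Write
\[
	a_n\sim b_n\quad\text{if }d_W(\cD(a_n),\cD(b_n))\to0,
	\qquad
	a_n\approx b_n\quad\text{if }\norm{a_n-b_n}_1\to0.
\]
The second relation requires~$a_n$ and~$b_n$ to be defined on the same space. It can be
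checked componentwise, is preserved by equicontinuous sequences of maps, and implies the
first by~\eqref{eq:coupling}.

\begin{lemma}[Transfer]\label{lem:transfer}
Let~$g,h\colon I^m\to I^r$ be continuous. Composition with~$g$ preserves both~$\sim$
and~$\approx$. If~$a_n\sim b_n$ and~$g(a_n)\approx h(a_n)$,
then~$g(b_n)\approx h(b_n)$.
\end{lemma}

\begin{proof}
The first claim is immediate for Lipschitz~$g$, and follows in general by uniform
approximation. For the second, the function~$\rho\mapsto\int\abs{g-h}\dd\rho$ is uniformly
continuous on the compact space~$\cM(I^m)$.
\end{proof}

Suppose that~$T_n\to T$. To treat both halves of the Hausdorff distance together,
let~$(R_n,S_n)$ stand either for~$(T_n,T)$ or for~$(T,T_n)$. In both cases~$(S_n)$ is
equicontinuous, by Lemma~\ref{lem:moduli}. Convergence of the $m$-profiles provides, for
every sequence~$v_n$ of $m$-tuples of states of~$R_n$, a \emph{match}: a sequence~$w_n$
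of $m$-tuples of states of~$S_n$ with
\[
	(v_n,R_nv_n)\sim(w_n,S_nw_n).
\]
Conversely, to prove that~$d_H(A_n,A_n')\to0$ for sets of laws~$A_n,A'_n$, it is enough to
approximate every sequence of laws from either side, up to an error tending to zero, by a
sequence from the other side. Indeed, one may take laws that attain the suprema in~$d_H$
up to~$1/n$.

\subsection{Convergence of trajectories}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Let~$u_n$ be any $k$-tuples of states of~$R_n$, and let~$(w_{n,0},\ldots,w_{n,t})$ be a
match for~$(u_n,R_nu_n,\ldots,R_n^tu_n)$. In the latter tuple each block is the image of
the preceding one, so Lemma~\ref{lem:transfer} gives~$w_{n,s+1}\approx S_nw_{n,s}$
for~$s<t$. By equicontinuity and induction, $w_{n,s}\approx S_n^sw_{n,0}$. Hence
\[
	(u_n,R_nu_n,\ldots,R_n^tu_n)\sim(w_{n,0},\ldots,w_{n,t})
	\approx(w_{n,0},S_nw_{n,0},\ldots,S_n^tw_{n,0}).\qedhere
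\]
\end{proof}

\subsection{Pairwise couplings}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
A limit of~$(W_n)$ exists by Theorem~\ref{thm:A}. Let~$W$ be any limit.

\emph{Linearity.} Fix states~$u,u'$ of~$W$ and reals with~$\abs\alpha+\abs\beta\leq1$.
Let~$(w_n,w'_n,w''_n)$ be a match for the constant
sequence~$(u,u',\alpha u+\beta u')$. Lemma~\ref{lem:transfer}
gives~$w''_n\approx\alpha w_n+\beta w'_n$, and therefore
$W_nw''_n\approx\alpha W_nw_n+\beta W_nw'_n$. Transferring this relation back, we obtain
\[
	W(\alpha u+\beta u')=\alpha Wu+\beta Wu'.
\]
It follows that, for~$v\in L^\infty$, the function~$rW(v/r)$ does not depend
on~$r>\norm v_\infty$ and is linear in~$v$. Thus~$W\in\cL$.

\emph{Polynomial couplings.} Suppose that~$G(a,b)=\sum_{l=0}^dg_l(a)b^l$ is a polynomial,
with~$d\geq1$. Extend~$F$ to a continuous map~$I\times\R\to I$ and set
$\Phi(a,c_0,\ldots,c_d):=F\bigl(a,\sum_lg_l(a)c_l\bigr)$. For every~$V\in\cL$,
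\[
	\Gamma(V)u=\Phi\bigl(u,V(u^0),\ldots,V(u^d)\bigr)\quad\text{almost everywhere},
\]
where the powers are pointwise and~$u^0=1$. So~$\Gamma(V)u$ depends neither on the kernel
nor on the representative of~$u$. Each operation on the right preserves~$\approx$,
so~$\Gamma(V)$ is uniformly continuous.

Now let~$(R_n,S_n)$ be~$(W_n,W)$ or~$(W,W_n)$, and let~$u_n$ be any $k$-tuples of states
of~$R_n$. Powers and~$\Phi$ are applied to each of the~$k$ components. Take a
match~$w_n=(w_{n,0},\ldots,w_{n,d})$ for~$v_n:=(u_n^0,\ldots,u_n^d)$, and
put~$z_n:=w_{n,1}$. Lemma~\ref{lem:transfer} gives~$w_{n,l}\approx z_n^l$,
hence~$S_nw_{n,l}\approx S_n(z_n^l)$. Consequently
\[
	\bigl(u_n,\Gamma(R_n)u_n\bigr)=\bigl(u_n,\Phi(u_n,R_nv_n)\bigr)
	\sim\bigl(z_n,\Phi(z_n,S_nw_n)\bigr)\approx\bigl(z_n,\Gamma(S_n)z_n\bigr),
\]
which proves that~$\Gamma(W_n)\to\Gamma(W)$.

\emph{Continuous couplings.} Given~$\ve>0$, choose a polynomial~$G'\colon I^2\to I$ so
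close to~$G$ that~$\abs{F(a,c)-F(a,c')}\leq\ve$ for all~$a,c,c'\in I$
with~$\abs{c-c'}\leq\norm{G-G'}_\infty$. Let~$\Gamma'$ be the coupling defined by~$F$
and~$G'$. Kernels have total variation at most~$1$,
so~$\abs{\Gamma(V)u-\Gamma'(V)u}\leq\ve$ for all~$V\in\cL$ and all states~$u$. As a uniform
limit of maps in~$\cT$, the map~$\Gamma(V)$ is well defined and belongs to~$\cT$.
By~\eqref{eq:coupling}, its $k$-profile is within~$k\ve$ of that of~$\Gamma'(V)$. The
polynomial case now gives
\[
	\limsup_nd_H\bigl(P_k(\Gamma(W_n)),P_k(\Gamma(W))\bigr)\leq2k\ve,
\]
and we let~$\ve\to0$.
\end{proof}

\section{Remarks and generalizations}\label{sec:remarks}

\subsection{General state spaces}
Let~$(Z,d)$ be a nonempty compact metric space. Take as states the measurable maps
into~$Z$, with the complete metric~$\int d(u,w)\dd\mu$, and regard profiles as subsets
of~$\cM(Z^{2k})$. This setting is considered in~\cite[Section~7.2]{ST} for the repair
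lemma and its consequences. Polynomials are not available here, but our construction does
not need them.

\begin{proposition}
Theorem~\ref{thm:A} holds for states with values in~$Z$.
\end{proposition}

\begin{proof}
Lemma~\ref{lem:moduli} holds with~$d$ in the definition of~$\Delta$. Let~$\sigma$ be a
continuous surjection from the Cantor set~$C\subseteq[0,1]$ onto~$Z$, with Borel right
inverse~$\tau(z):=\min\sigma^{-1}(z)$. Take~$X:=C^\N$ and~$\pi_i(x):=\sigma(x_i)$.
Consider the maps~$\pi_i$ together with the locally constant maps from~$X$ to a fixed
countable dense subset of~$Z$. This family is countable, and each member depends on
finitely many coordinates. It is dense among the states for every~$\mu\in\cM(X)$, since
Borel sets can be approximated in measure by clopen sets. List it as~$(f_j)$, as in
Lemma~\ref{lem:encoding}. The random variable~$\phi$ with odd
coordinates~$\tau\circ v_j$ and even coordinates~$\tau\circ S(f_j\circ\phi)$
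solves~\eqref{eq:encoding}, and the proof of Theorem~\ref{thm:A} applies unchanged.
\end{proof}

\subsection{Relation with the linear theory}
The operators of~\cite{BS} need not preserve the unit ball. In~\cite[Section~7.3]{ST}, the
following statement is proposed as a common generalization of the linear and nonlinear
existence theorems, with the indication that tightness should replace compactness. With
our construction the details are short. Profiles are now sets of laws
on~$I^k\times\R^k$, and~$d_H$ is formed from the L\'evy--Prokhorov metric.

\begin{proposition}
Let~$1\leq p<\infty$ and~$1\leq q\leq\infty$, and let~$\omega$ be a modulus. Suppose that
the maps~$T_n\colon B(\mu_n)\to L^q(\mu_n)$ satisfy~$\sup_n\norm{T_n0}_q<\infty$ and
\begin{equation}\label{eq:pq}
	\norm{T_nu-T_nw}_q\leq\omega(\norm{u-w}_p)\qquad\text{for all }u,w\in B(\mu_n),
\end{equation}
and that their $k$-profiles converge to closed sets~$Q_k$. Then there is a
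map~$T\colon B(\mu)\to L^q(\mu)$, over a standard Borel probability space, that
satisfies~\eqref{eq:pq} and~$\overline{P_k(T)}=Q_k$ for all~$k$.
\end{proposition}

\begin{proof}
All outputs have $L^q$ norm at most~$M:=\omega(1)+\sup_n\norm{T_n0}_q$. Replace the even
factors of~$X$ by~$\R$, and precompose each~$f_j$ with~$\tanh$ in these variables. The odd
coordinates still occur among the~$f_j$. Since~$\tanh$ identifies the new space with a
Borel subset of the cube, the~$f_j$ remain dense in~$B(\mu)$ for every Borel probability
measure~$\mu$, in~$L^1$ and hence in~$L^p$.

Define~$\phi_n$ as before. Each coordinate is bounded in~$L^1$ uniformly in~$n$, so the
laws~$\cD(\phi_n)$ are tight. Prokhorov's theorem gives a limit point~$\mu$,
and~\eqref{eq:profile} follows as before. Along the subsequence,
$\norm{(f_i-f_j)\circ\phi_n}_p$ tends to~$\norm{f_i-f_j}_{L^p(\mu)}$. Moreover, the $L^q$
norm is lower semicontinuous under convergence in law. Hence
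\[
	\norm{\pi_{2j}}_{L^q(\mu)}\leq M,\qquad
	\norm{\pi_{2i}-\pi_{2j}}_{L^q(\mu)}\leq\omega\bigl(\norm{f_i-f_j}_{L^p(\mu)}\bigr).
\]
So~$Tf_j:=\pi_{2j}$ extends continuously to~$B(\mu)$, and the extension
satisfies~\eqref{eq:pq} because~$H_\omega$ is closed. Convergence in~$L^p\times L^q$
implies convergence in law, so~\eqref{eq:profile} again
gives~$\overline{P_k(T)}=Q_k$.
\end{proof}

\end{document}
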